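# Profinite groups with few conjugacy classes of $p$-elements: an elementary proof for all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a profinite group with fewer than $2^{\aleph_0}$ conjugacy classes of $p$-elements has finite Sylow $p$-subgroups. J. S. Wilson proved this for odd $p$ using the classification of the finite simple groups, and for $p=2$ under an extra hypothesis. Our proof treats all primes alike and needs no extra hypothesis. It uses only compactness, Sylow theory and basic properties of the Frattini subgroup.

## 1. Introduction

An element of a profinite group is a *$p$-element* if it topologically generates a finite $p$-group or a copy of $\mathbb Z_p$. We prove the following.

**Theorem.** *Let $G$ be a profinite group and $p$ any prime. If $G$ has fewer than $2^{\aleph_0}$ conjugacy classes of $p$-elements, then its Sylow $p$-subgroups are finite.*

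Conversely, if the Sylow $p$-subgroups are finite, then by Sylow's theorem there are only finitely many classes of $p$-elements.

**Previous results.** Jaikin-Zapirain and Nikolov [3] proved that a profinite group with countably many conjugacy classes is finite. Wilson [8, Theorem A] proved the Theorem for odd $p$. For $p=2$ he proved it under an additional hypothesis, called $2$-compliance, on the non-abelian composition factors of an open normal subgroup [8, Theorem B]. He suggested that this hypothesis is probably unnecessary.

Wilson's proof is the only earlier one that I know. It uses:

- the classification of the finite simple groups and the structure of their outer automorphism groups;
- counting theorems of Frobenius and P. Hall, and results on powerful $p$-groups;
- an analysis of conjugacy in wreath products and in $p$-soluble groups;
- Shalev's theorem [5] on almost fixed-point-free automorphisms.

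**What is new.** The proof below uses none of these tools and no result from [8]. It also settles the case $p=2$ in full.

The main new step is Lemma 2. By counting fixed points on the cosets of a Sylow subgroup $P$, it turns information about conjugacy in $G$ into a bound on centralizers in the finite quotients of $P$. The composition factors of $G$ therefore never enter the argument. An elementary argument then shows that $P$ has a torsion-free open subgroup, and this takes the place of Shalev's theorem.

**Sources of the ideas.** Lemma 1 is Cantor's perfect-set argument, used in a similar way in [8, Lemma 2.3]. The easy case $G=P$ of Lemma 2 occurs in the proof of [8, Lemma 2.4]. Lemma 3 also follows from known results on $p$-automorphisms with few fixed points. Our direct proof combines a standard rank estimate from that theory [4] with the stabilization of the $p$-th power map familiar from uniform groups [1, Chapter 4]. The final step, which sets torsion elements against a torsion-free open subgroup, also appears in an argument of Zelmanov recorded in [9, Theorem C].

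**Conventions.** Subgroups are closed, and $N\trianglelefteq_o G$ means that $N$ is open and normal in $G$. The conjugacy class $x^G$ is a continuous image of $G$, so it is closed. The image of a Sylow $p$-subgroup of $G$ in a continuous quotient is a Sylow $p$-subgroup of that quotient. See [7, Chapter 2] for profinite Sylow theory.

## 2. Proof of the Theorem

Fix a Sylow $p$-subgroup $P$ of $G$. For $x\in P$ and $N\trianglelefteq_o G$, put
$$S(x,N)=P\cap Nx^G .$$
This is the set of elements of $P$ that are conjugate to $x$ modulo $N$. It contains $x$ and is a finite union of cosets of $P\cap N$, so it is compact. If it contains $y$, then it contains $P\cap y^G$.

Call $x\in P$ **isolated** if $S(x,N)=P\cap x^G$ for some $N\trianglelefteq_o G$.

**Lemma 1.** *If $G$ has fewer than $2^{\aleph_0}$ conjugacy classes of $p$-elements, then every set $S(x,N)$ contains an isolated element.*

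*Proof.* Suppose that $S(x,N)$ contains none. Then $x$ is not isolated, so there is $y\in S(x,N)\setminus x^G$. Since $x^G$ is closed, there is $L\trianglelefteq_o G$ with $L\le N$ and $Ly\cap x^G=\varnothing$. Thus $S(x,L)$ and $S(y,L)$ are disjoint subsets of $S(x,N)$, and again they contain no isolated elements.

Repeating this splitting gives an infinite binary tree of non-empty compact sets. By compactness, for each of its $2^{\aleph_0}$ branches there is an element of $P$ lying in all the sets on that branch. Elements chosen for different branches lie in disjoint sets of the form $S(\cdot,\cdot)$, so they are not conjugate in $G$. This contradicts the hypothesis. ∎

**Lemma 2.** *If $t\in P$ is isolated, then there is a power $m$ of $p$ such that*
$$t^m=1\qquad\text{and}\qquad |C_{P/K}(Kt)|\le m\quad\text{for all }K\trianglelefteq_o P. \tag{1}$$

*Proof.* Choose $N\trianglelefteq_o G$ with $S(t,N)=P\cap t^G$, and put $m=|P:P\cap N|$. Given $K\trianglelefteq_o P$, choose $L\trianglelefteq_o G$ with $L\le N$ and $P\cap L\le K$. Use bars for images in the finite group $\bar G=G/L$.

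Since $P\cap t^G\subseteq S(t,L)\subseteq S(t,N)$, we have $S(t,L)=S(t,N)$. The image of this set is $\bar P\cap\bar t^{\bar G}$, which is therefore a union of cosets of $\overline{P\cap N}$. That subgroup has index $m$ in $\bar P$, so
$$|\bar P\cap \bar t^{\bar G}|=a\,|\bar P|/m\quad\text{for some integer }a .$$

Let $f$ be the number of cosets $g\bar P$ in $\bar G$ fixed under left multiplication by $\bar t$. Since $\bar t$ is a $p$-element, $f\equiv|\bar G:\bar P|\pmod p$. Since $\bar P$ is a Sylow $p$-subgroup, it follows that $p\nmid f$. On the other hand, $g\bar P$ is fixed exactly when $g^{-1}\bar tg\in\bar P$, so
$$f=\frac{|C_{\bar G}(\bar t)|\cdot|\bar P\cap\bar t^{\bar G}|}{|\bar P|}=\frac{a\,|C_{\bar G}(\bar t)|}{m}.$$
Hence $|C_{\bar G}(\bar t)|$ divides $fm$, and so the order of its $p$-subgroup $C_{\bar P}(\bar t)$ divides $m$.

Centralizer orders do not increase on passing to a quotient of a finite group, because the size of a conjugacy class drops by a factor of at most the order of the kernel. As $P/K$ is a quotient of $\bar P$, we obtain $|C_{P/K}(Kt)|\le m$.

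In particular, the order of $Kt$ is a power of $p$ not exceeding $m$, so $t^m\in K$. This holds for every $K$, and hence $t^m=1$. ∎

**Lemma 3.** *Let $P$ be a pro-$p$ group with an element $t$ satisfying (1) for some power $m$ of $p$. Then $P$ has a torsion-free open subgroup.*

*Proof.* Let $P_0=P$, and let $P_{i+1}=\Phi(P_i)$ be the closed subgroup generated by the commutators and $p$-th powers in $P_i$. This series maps onto the corresponding series of each finite quotient of $P$, and in a finite $p$-group the series decreases strictly until it reaches $1$. Therefore
$$P_k\text{ lies in every open normal subgroup of }P\text{ of index at most }p^k. \tag{2}$$
In particular, $\bigcap_i P_i=1$.

*Step 1: $|P_i:P_{i+1}|\le m^m$ for all $i$.*

Let $P_{i+1}\le K\trianglelefteq_o P$. Then $E=P_iK/K$ is a finite vector space over $\mathbb F_p$, on which conjugation by $t$ induces a linear map $\tau$. Since $m$ is a power of $p$, we have $(\tau-1)^m=\tau^m-1=0$. By (1), the kernel of $\tau-1$ has at most $m$ elements. Hence
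$$|E|=|\ker(\tau-1)^m|\le m^m .$$
As $K$ was arbitrary, the claim follows. In particular, every $P_i$ is open.

*Step 2: $P_i/P_{i+2}$ is abelian for all large $i$.*

Choose $k$ with $p^k\ge (m^{2m})!$. The group $P_i/P_{i+2}$ has at most $m^{2m}$ elements, so the kernel of the conjugation action of $P$ on it is an open normal subgroup of index at most $p^k$. By (2), this kernel contains $P_k$. Thus $P_i/P_{i+2}$ is abelian for all $i\ge k$.

*Step 3: $P_i$ is torsion-free for all large $i$.*

For $i\ge k$, the $p$-th power map is an endomorphism of the abelian group $P_i/P_{i+2}$. Its image is $\Phi(P_i/P_{i+2})=P_{i+1}/P_{i+2}$, and its kernel contains $P_{i+1}/P_{i+2}$. So $x\mapsto x^p$ induces a surjective homomorphism
$$P_i/P_{i+1}\longrightarrow P_{i+1}/P_{i+2}.$$
The orders of these finite groups cannot decrease forever, so there is $l\ge k$ such that the homomorphism is bijective for all $i\ge l$.

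Let $1\ne x\in P_l$. Then $x\in P_i\setminus P_{i+1}$ for some $i\ge l$. By induction, $x^{p^n}\in P_{i+n}\setminus P_{i+n+1}$ for all $n$. So $x$ has infinite order. ∎

*Proof of the Theorem.* By Lemma 1, $P$ contains an isolated element. By Lemmas 2 and 3, there is $M\trianglelefteq_o G$ such that $P\cap M$ is torsion-free.

Suppose that $1\neq x\in P\cap M$, and choose $N\trianglelefteq_o G$ with $N\le M$ and $x\notin N$. Then
$$S(x,N)\subseteq (P\cap M)\setminus\{1\},$$
so every element of $S(x,N)$ has infinite order. But $S(x,N)$ contains an isolated element by Lemma 1, and that element has finite order by Lemma 2. This contradiction shows that $P\cap M=1$. Hence $P$ is finite. ∎

## 3. An application

Wilson [8] recovered the result of [3] quoted above from his theorems and a theorem of Herfort [2]. We give a direct deduction, which shows that this result also does not need the classification. The only further ingredient is Thompson's theorem [6]: *a finite group with a fixed-point-free automorphism of prime order is nilpotent.*

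**Corollary.** *Every infinite profinite group $G$ has at least $2^{\aleph_0}$ conjugacy classes.*

*Proof.* By the Theorem, we may assume that all Sylow subgroups of $G$ are finite. It suffices to find commuting elements $x_1,x_2,\dots$ of distinct prime orders. Indeed, they topologically generate the Cartesian product $\prod_n\langle x_n\rangle$. Elements of this product with different supports generate non-isomorphic subgroups, so they are not conjugate in $G$.

Put $H_1=G$. Given an infinite subgroup $H_n$, choose $x_n\in H_n$ of prime order $p_n$, and choose $M\trianglelefteq_o H_n$ with trivial Sylow $p_n$-subgroup. If $C_M(x_n)$ is infinite, call it $H_{n+1}$ and continue. If this process never stops, the elements $x_n$ are as required.

Otherwise, at some stage $C_M(x)$ is finite, where $x=x_n$. After shrinking $M$, we may assume that $C_M(x)=1$. Let $L\trianglelefteq_o H_n$ with $L\le M$, and suppose that $x$ centralizes $gL\in M/L$. Then $x^g\in Lx$. By Sylow's theorem in $L\langle x\rangle$, there is $h\in L$ with $x^{gh}\in\langle x\rangle\cap Lx=\{x\}$. Hence $gh\in C_M(x)=1$, and so $g\in L$.

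Thus $x$ acts without non-trivial fixed points on $M/L$, and $M/L$ is nilpotent by Thompson's theorem. So $M$ is pronilpotent, and is therefore the Cartesian product of its Sylow subgroups. These are finite and $M$ is infinite, so infinitely many of them are non-trivial. Choosing an element of prime order in each non-trivial factor gives the required elements. ∎

## References

1. J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd edn., Cambridge University Press, 1999.
2. W. Herfort, An arithmetic property of profinite groups, *Manuscripta Math.* **37** (1982), 11–17.
3. A. Jaikin-Zapirain and N. Nikolov, An infinite compact Hausdorff group has uncountably many conjugacy classes, *Proc. Amer. Math. Soc.* **147** (2019), 4083–4089.
4. E. I. Khukhro, *$p$-Automorphisms of finite $p$-groups*, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.
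5. A. Shalev, On almost fixed point free automorphisms, *J. Algebra* **157** (1993), 271–282.
6. J. G. Thompson, Finite groups with fixed-point-free automorphisms of prime order, *Proc. Nat. Acad. Sci. U.S.A.* **45** (1959), 578–581.
7. J. S. Wilson, *Profinite groups*, Clarendon Press, Oxford, 1998.
8. J. S. Wilson, Profinite groups with few conjugacy classes of $p$-elements, *Proc. Amer. Math. Soc.* **150** (2022), 3297–3305; arXiv:2204.09936.
9. J. S. Wilson, Profinite groups with few conjugacy classes of elements of infinite order, arXiv:2209.14753.
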